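\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Murphy's Law for Deformations of Cyclic Quotient Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\Def}{Def}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{defn}{Definition}

\begin{document}
\maketitle

\begin{abstract}
Every singularity defined over $\mathbb{Q}$ occurs, up to smooth parameters, in the deformation space of a nine-dimensional cyclic quotient singularity and in the Kuranishi space of an eight-dimensional weighted projective space, arbitrarily close to the origin. The proof rests on an infinite series of three-dimensional cyclic quotients, beginning with $\frac1{12}(1,3,4)$, whose reduced versal deformations we determine completely. Their base spaces are quadric cones. Thus the smoothness of versal base components, known for surfaces, already fails in dimension three.
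\end{abstract}

\section*{Introduction}
In dimension two, the reduced versal base of a cyclic quotient singularity has a simple structure. Its components correspond to P-resolutions by work of Koll\'ar and Shepherd-Barron \cite{KSB}. They are smooth and carry explicit families by work of Christophersen \cite{Chr} and Stevens \cite{Ste}. Ilten \cite{Ilt} located on them all of the one-parameter toric deformations of Altmann \cite{Alt95}.

Much less is known in higher dimensions. A quotient singularity which is smooth in codimension two is rigid \cite{Sch}. The others have infinitely many deformation parameters, and they are the ones which matter when a weighted projective space is deformed, as in \cite{DS} and \cite{DLT}. For Gorenstein toric threefolds there is a combinatorial list of components in the isolated case \cite{Alt97}, and a conjectural list of smoothing components in general \cite{CFP}. The problem of going beyond the Gorenstein case is raised in \cite{Fil}. It is natural to ask whether cyclic quotients, at least, behave in every dimension as they do for surfaces.

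We show that they behave as badly as possible, in the sense of Vakil's ``Murphy's law'' \cite{Vak}. Let $(Z,0)$ be any germ, reduced or not, defined by polynomials with rational coefficients. Our main result, theorem \ref{main}, provides integers $d,e,m$ such that each of
\[
\tfrac{1}{40m}(8e,\,3e+5d,\,5e-5d,\,40^6)\qquad\textrm{and}\qquad \PP(8e,\,3e+5d,\,5e-5d,\,40^6)
\]
has a one-parameter deformation whose general fiber has deformation space $Z$, up to smooth parameters. Here $40^6$ stands for six weights equal to $40$. The cause is visible in dimension three. For odd $n\geq3$, theorem \ref{versal} shows that the reduced versal base of $\frac{1}{n(2n-2)}(2n-2,n-2,n)$ is the product of a smooth factor with a quadric cone of rank $2n-2$. This base is irreducible, normal and singular. The main theorem follows by pulling back the family for $n=5$ along a polynomial map from $\C^6$ to the cone.

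The closest earlier work known to us is that of Ilten and Robins \cite{IR}, who found singular and generically non-reduced components in the deformation spaces of smooth toric threefolds. Our source of universality is Vakil's theorem on surfaces in $\PP^5$. Varying the entries of a fixed format of equations is a standard device, and bilinear obstructions similar to ours occur in the rolling factors deformations of \cite{Ste01}.

Section \ref{prelim} collects the results which we quote. In section \ref{threefolds} we introduce the threefolds and find an obstruction, and in section \ref{family} we show that it is the only one over reduced bases. Section \ref{maps} treats the pulled back families. Section \ref{hilb} relates maps to the cone with Hilbert schemes, and section \ref{murphy} contains the main theorem.

\section{Singularity Types and Cones over Rational Normal Curves}\label{prelim}
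We work over $\C$. Artin rings are local with residue field $\C$, and a small extension is a surjection of Artin rings with one-dimensional kernel. The functor of all flat deformations of a scheme or algebra $X$ is denoted by $\Def_X$. If a closed subgroup $H\subset\C^*$ acts on $X$, then $\Def^H_X$ is the functor of equivariant deformations. Tangent spaces may be infinite-dimensional.

For all of our functors, the tangent space acts transitively on the liftings of an element along a small extension. A morphism between them is therefore smooth if it is surjective on tangent spaces, and an element lifts along a small extension whenever its image does.

\begin{defn}
A functor of Artin rings has the \emph{singularity type} of a germ $(Z,0)$ if some functor admits smooth morphisms both to it and to the functor represented by $\widehat{\OO}_{Z,0}$.
\end{defn}

For a projective variety, this means that its Kuranishi space and $Z$ become isomorphic after multiplication by smooth germs.

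\begin{thm}\label{vakil}
\cite[Theorem 1.1]{Vak} For every germ $(Z,0)$ defined by polynomials over $\mathbb{Q}$, there is a smooth surface $\Sigma\subset\PP^5$ at which the Hilbert scheme has the singularity type of $Z$.
\end{thm}

\begin{thm}\label{depth}
\cite{Sch}, \cite[Appendix A]{IR} Let $X$ be a Cohen--Macaulay variety and $U\subset X$ an open set whose complement has codimension at least three. Restriction is an equivalence between deformations of $X$ and deformations of $U$.
\end{thm}

We also use that, for a normal affine variety, $T^1_X$ embeds in $H^1(X_{\mathrm{reg}},\Theta)$; see \cite{Sch}. The next lemma is the usual tool for blowing down deformations, compare \cite{Wah}.

\begin{lemma}\label{flat}
Let $K=(K^0\to K^1)$ be a complex of flat modules over an Artin ring $\Lambda$. If $H^0(K)\to H^0(K\otimes_\Lambda\C)$ is surjective, then $H^0(K)$ is free and commutes with base change.
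\begin{proof}
Lifting a basis gives a map $L\to H^0(K)$ with $L$ free. By induction on length, $L\otimes M\to H^0(K\otimes M)$ is bijective for every finite $\Lambda$-module $M$.
\end{proof}
\end{lemma}

From now on $n\geq3$ is odd, and
\[
r=n-2,\qquad a=n+r=2n-2 .
\]
Let $Y=\frac1n(1,1)$ be the quotient of the plane with coordinates $x,w$. This is the cone over the rational normal curve of degree $n$. Let $E=H^1(\PP^1,\OO(-n))$, with its basis of Laurent monomials. For
\[
\alpha=\sum_{i=0}^r\alpha_i\,x^iw^{r-i},\qquad \beta=\sum_{i=0}^r\beta_i\,x^{-1-i}w^{i-r-1}\in E,
\]
the coefficient of $1/xw$ in $\alpha\beta$ is
\[
\langle\alpha,\beta\rangle=\alpha_0\beta_0+\ldots+\alpha_r\beta_r .
\]
The minimal resolution of $Y$ is the total space of $\OO(-n)$. It is deformed by gluing the fiber coordinates over $x\neq0$ and $w\neq0$ according to $\tau_1=\tau_0+\beta$. This blows down to a deformation of $Y$ with base $E$, the \emph{Artin family}. Its Kodaira--Spencer map sends $\beta$ to the class of $\frac1n\beta(x\partial_x+w\partial_w)$, and we use this map to regard $E$ as a subspace of $T^1_Y$.

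\begin{thm}\label{pinkham}
\cite[Section 8]{Pin} The space $T^1_Y$ is homogeneous of degree $-n$ in $x,w$. The Artin family identifies $(E,0)$ with the reduction of the miniversal base $D$ of $Y$. The nilradical of $\OO_D$ is annihilated by a power of the maximal ideal, and it is zero if $n=3$.
\end{thm}

A deformation of $Y$ is \emph{of Artin type} if it is induced from the Artin family.

\begin{lemma}\label{artintype}
If a deformation of $Y$ over an Artin ring $\Lambda$ is of Artin type, then every map $\spec\Lambda\to D$ inducing it factors through $E$.
\begin{proof}
Write $\Lambda$ as a quotient of a power series ring. The deformation extends over this ring because $E$ is smooth. By versality the given map extends as well, and a power series ring is reduced.
\end{proof}
\end{lemma}

\section{A Series of Cyclic Quotient Threefolds}\label{threefolds}
Let $\mu_n\times\mu_a$ act on $\C^3$ by $(\zeta,\xi)\cdot(x,y,z)=(\zeta x,\zeta\xi y,\xi^{-1}z)$. As $n$ and $a$ are coprime, the quotient is the cyclic quotient singularity
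\[
X=X_n=\tfrac{1}{na}(a,r,n).
\]
We write $R$ for its coordinate ring. Setting $w=yz$, $u=y^a$ and $v=z^a$, we have
\[
X=\{uv=w^a\}/\mu_n ,
\]
where $\mu_n$ acts on $x,w,u,v$ with weights $1,1,r,0$. There are two singular curves. Along the $x$-axis the transversal singularity is $A_{a-1}$. The $z$-axis meets the open set $\{v\neq0\}$, which is $Y\times\C^*$ in the coordinates $x,w,v$.

Let $F\subset\C[x,w]$ be spanned by the monomials $x^iw^j$ with $i+j\equiv r \pmod n$ and $j\leq a-2$. It contains all forms of degree $r$. For $g\in F$, let $h(g)\in T^1_X$ be the class of $\{uv=w^a+\varepsilon g\}/\mu_n$.

\begin{lemma}\label{tone}
Every element of $T^1_X$ is uniquely of the form $h(g)+\theta'$, where $g\in F$ and $\theta'$ vanishes on $\{x\neq0\}$. Restriction to $\{v\neq0\}$ annihilates $h(g)$, and maps the classes $\theta'$ injectively to $v\,\C[v]\otimes T^1_Y$.
\begin{proof}
The smooth locus of $X$ is the free quotient of $U=\{y\neq0\}\cup\{xz\neq0\}\subset\C^3$, so $T^1_X\subset H^1(U,\Theta)$. A basis of $H^1(U,\OO)$ consists of the monomials $x^iy^jz^k$ with $j<0$ and $\min(i,k)<0$. Restriction to $\{x\neq0\}$ annihilates exactly those with $k\geq0$, and restriction to $\{z\neq0\}$ exactly those with $i\geq0$.

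Let $\theta\in T^1_X$. The set $\{z\neq0\}$ in $X$ is a free quotient of $(\C^2/\mu_n)\times\C^*$, with $z$ the coordinate of the second factor. Hence the restriction of $\theta$ to this set has no $\partial_z$ component.

On $\{x\neq0\}$, the class $\theta$ is that of a perturbation $uv=w^a+\varepsilon g$, where $g$ is a unique combination of monomials $x^iw^j$ with $i\in\mathbb{Z}$, $0\leq j\leq a-2$ and $i+j\equiv r\pmod n$. The cocycle belonging to $x^iw^j$ is a nonzero multiple of $x^i(yz)^{j-a}(y\partial_y-z\partial_z)$. If $i<0$, its $\partial_z$ component survives on $\{z\neq0\}$. Therefore $g\in F$. The class $h(g)$ vanishes on $\{v\neq0\}$, since $u$ can be eliminated there.

The class $\theta'=\theta-h(g)$ involves only monomials $x^iy^jz^k$ with $i,j<0\leq k$. It is thus determined by its restriction to $\{z\neq0\}$, and it has no $\partial_z$ component. Give $x,y,z$ the degrees $0,-1/a,1/a$. All terms of $\theta'$ then have positive degree, while $x,w,v$ have degrees $0,0,1$. So only positive powers of $v$ occur in the restriction.
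\end{proof}
\end{lemma}

Deformations coming from the two singular curves obstruct each other.

\begin{lemma}\label{cup}
Let $\alpha$ be a form of degree $r$, let $\beta\in E$, and let $\theta_0\in T^1_X$ restrict to $v\beta$ on $\{v\neq0\}$. Suppose that a deformation of $X$ over $\C[\varepsilon,\delta]/(\varepsilon^2,\delta^2)$ has class $h(\alpha)$ for $\delta=0$ and class $\theta_0$ for $\varepsilon=0$. Then $\langle\alpha,\beta\rangle=0$.
\begin{proof}
Put $S=\C[\varepsilon]/(\varepsilon^2)$, and let $\widetilde X$ be the hypersurface $uv=w^a+\varepsilon\alpha$ over $S$. The given family is a first order deformation $\theta$ of $\widetilde X/\mu_n$ relative to $S$. Give $x,w,u,v,\varepsilon$ the bidegrees
\[
(1,0),\quad(1,0),\quad(a,-1),\quad(0,1),\quad(n,0),
\]
and replace $\theta$ by its component of bidegree $(-n,1)$. On $\{v\neq0\}$ the relative $T^1$ is $T^1_Y\otimes S[v^{\pm1}]$. By theorem \ref{pinkham}, its part of this bidegree is $v\,T^1_Y$. So $\theta$ is represented there by $\frac1n v\beta(x\partial_x+w\partial_w)$.

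The group $\mu_n$ acts freely on $U=\widetilde X\setminus\{x=w=u=0\}$, so we may pull $\theta$ back to $U$. The relative $T^1$ of $\widetilde X$ is a quotient of $S[x,w]$, on which the second degree is zero. Hence $\theta$ is locally trivial on $U$, and it defines a class in $H^1(U,\Theta_{U/S})$. Evaluating on $u$ gives a class $\theta(u)\in H^1(U,\OO)$ of second degree zero.

Let $U'=\{x\neq0\}\cup\{w\neq0\}\subset U$. The coordinate ring of $\widetilde X$ and its localizations at $u$ and at $v$ all have $S[x,w]$ as their part of second degree zero. In this degree, the restriction maps from $H^1(U',\OO)$ to $U'\cap\{u\neq0\}$ and to $U'\cap\{v\neq0\}$ are therefore isomorphisms. The first restriction of $\theta(u)$ vanishes, since $\{u\neq0\}$ is an affine open subset of $U$. Thus the second vanishes too. It is the class of
\[
\tfrac1n v\beta\,(x\partial_x+w\partial_w)\frac{w^a+\varepsilon\alpha}{v}=\tfrac1n\beta\,(aw^a+r\varepsilon\alpha)
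\]
in $H^1(\C^2\setminus0,\OO)\otimes S$, which equals $\frac rn\varepsilon\langle\alpha,\beta\rangle/xw$.
\end{proof}
\end{lemma}

\begin{ex}
For $X_3=\frac1{12}(4,1,3)$ we have $\alpha=\alpha_0w+\alpha_1x$ and $\beta=\beta_0/xw^2+\beta_1/x^2w$. The obstruction can be seen on the deformed hypersurface $uv=w+w^4$. Near the origin, $x,u,v$ are coordinates and $w$ is a unit times $uv$. Thus $v/x^2w$ remains regular in $v$, whereas $v/xw^2$ acquires a pole.
\end{ex}

\section{Deformations over a Quadric Cone}\label{family}
We now construct deformations of $X$ subject only to the equation of lemma \ref{cup}.

\begin{defn}
A \emph{datum} over a $\C$-algebra $S$ is a pair $(g,\eta)$ with $g\in S\otimes F$ and $\eta\in vS[v]\otimes E$. If $\alpha$ is the part of $g$ of degree $r$ and $\beta$ is the coefficient of $v$ in $\eta$, we set $Q(g,\eta)=\langle\alpha,\beta\rangle$. The datum is \emph{admissible} if $Q(g,\eta)=0$. Over an Artin ring, we always require the coefficients of a datum to lie in the maximal ideal.
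\end{defn}

Fix an admissible datum, and let $\fa\subset S$ be the ideal generated by its coefficients. Let $\tau_0$ be a new variable, put $\tau_1=\tau_0+\eta$, and consider the subrings
\[
C_0=S[v,x^{\pm1},w,\tau_0],\qquad C_1=S[v,x,w^{\pm1},\tau_1]
\]
of $C_{01}=S[v,x^{\pm1},w^{\pm1},\tau_0]$. We use a grading, called \emph{class}, in which $x,w,u,v,\tau_i$ have classes $1,1,r,0,-n$.

\begin{lemma}\label{split}
Let $\mathfrak b\subset S[v]$ be an ideal. An element of $\mathfrak bC_{01}$ of class at least $-1$ lies in $\mathfrak bC_0+\mathfrak bC_1$. An element of class $-2$ lies in $\mathfrak bC_0+\mathfrak bC_1+\mathfrak b/xw$. The first statement remains true after adjoining to $C_i$ a variable $\sigma_i$ of class $-2$, where $\sigma_1-\sigma_0\in S[v]/xw$.
\begin{proof}
Consider a term $\tau_0^k\sigma_0^lx^iw^j$ with coefficient in $\mathfrak b$. If $j\geq0$, assign it to $C_0$. If $j<0\leq i$, assign $\tau_1^k\sigma_1^lx^iw^j$ to $C_1$ and treat the difference by induction on $k+l$. In the classes considered, the only remaining term is $1/xw$.
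\end{proof}
\end{lemma}

We always split elements by this procedure. All of the following constructions then commute with base change and respect the action of the torus of $X$.

Write $w^a+g=\sum_{j\geq0}f_j$, with $f_j$ a form of degree $r+nj$. The two sums $\sum_j\tau_i^jf_j$, for $i=0,1$, have class $r$ and differ by an element of $v\fa C_{01}$. Lemma \ref{split} yields
\[
\Phi\in C_0\cap C_1,\qquad \Phi\equiv\sum_j\tau_i^jf_j\mod v\fa C_i .
\]
The algebras $B_i=C_i[u]/(uv-\Phi)$, for $i=0,1,01$, are flat over $S$. We define
\[
R(g,\eta)=\ker\left(B_0\oplus B_1\to B_{01}\right)_{\textrm{class }0}.
\]
For the zero datum over $\C$, the kernel is $\C[x,w,u,v,\tau]/(uv-\tau w^a)$, because $x,w$ is a regular sequence in this ring. Setting $\tau=1$ identifies its part of class zero with $R$.

\begin{lemma}\label{lift}
Every monomial of class zero in $x,w,u,v,\tau$ is congruent modulo $\fa$ to an element of $R(g,\eta)$.
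\begin{proof}
In $B_{01}$ we have $u\tau_1-u\tau_0=\Phi\,\eta/v$, which has class $-2$. By lemma \ref{split},
\[
\Phi\,\eta/v=p_0-p_1+c/xw,\qquad p_i\in\fa C_i,\quad c\in\fa S[v].
\]
Modulo $v$ we have $\tau_0=\tau_1$, and comparing coefficients of $1/xw$ gives $c\equiv Q(g,\eta)=0$. So $v$ divides $c$. The elements $\sigma_i=u\tau_i+p_i\in B_i$ satisfy $\sigma_1-\sigma_0=c/xw$.

We claim that the following monomials lift to $\ker(B_0\oplus B_1\to B_{01})$:
\[
x,\ w,\ u,\ v;\qquad \tau x^iw^{n-1-i};\qquad x(u\tau),\ w(u\tau);\qquad u(u\tau)^j\ \textrm{ for } 2j\leq r+1 .
\]
This is clear for the first group. For the others, substitute $\tau_i$ for $\tau$ and $\sigma_i$ for $(u\tau)$ on the two charts. The difference of the two expressions lies in the image of $\fa C_{01}[\sigma_0]$. For the last group, this holds because $\sigma_1^j-\sigma_0^j$ is divisible by $v$ and $uv=\Phi$. In each case the class is at least $-1$, so lemma \ref{split} provides the required corrections.

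It remains to write $x^iw^ju^k\tau^l$, where $i+j+rk=nl$, as a product of these monomials. If $k\leq l$, then $i+j=n(l-k)+2k$. So there are enough factors $x,w$ to attach one to each of $k$ factors $u\tau$, and $n-1$ to each remaining $\tau$. If $k>l$, then $i+j+r(k-l)=2l$. Each factor $x$ or $w$ can absorb one of the $l$ factors $u\tau$. Each of the $k-l$ remaining factors $u$ can absorb $(r+1)/2$ of them, as $r$ is odd. This again suffices.
\end{proof}
\end{lemma}

By lemma \ref{flat}, an admissible datum over an Artin ring $\Lambda$ thus gives a deformation $R(g,\eta)$ of $R$, compatibly with base change. For $\eta=0$, it is the coordinate ring of $\{uv=w^a+g\}/\mu_n$. Where $v$ is invertible, $u$ can be eliminated, and our two charts become those of the deformed resolution of $Y$. Consequently, the deformation $R(g,\eta)/(v-1)^\nu$ of $Y$ over $\Lambda[v]/(v-1)^\nu$ is induced from the Artin family by $\eta$, for every $\nu$.

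The Kodaira--Spencer map of the construction is therefore
\begin{equation}\label{ks}
(g,\eta)\mapsto h(g)+\theta(\eta),\qquad \theta(\eta)|_{v\neq0}=\eta .
\end{equation}
The class $\theta(\eta)$ vanishes on $\{x\neq0\}$, since it has positive degree in the grading from the proof of lemma \ref{tone}. By that lemma, the map \eqref{ks} is injective, and its image consists of all classes which restrict to $\C[v^{\pm1}]\otimes E$ on $\{v\neq0\}$.

\begin{prop}\label{lifting}
Let $\Lambda\to\bar\Lambda$ be a surjection of Artin rings and $(\bar g,\bar\eta)$ an admissible datum over $\bar\Lambda$. Let $R'$ be a flat lifting of $R(\bar g,\bar\eta)$ to $\Lambda$. Suppose that for every lift $v'\in R'$ of $v\in R(\bar g,\bar\eta)$ and every $\nu$, the deformation $R'/(v'-1)^\nu$ of $Y$ over $\Lambda[v]/(v-1)^\nu$ is of Artin type. Then $(\bar g,\bar\eta)$ has an admissible lift $(g,\eta)$ such that the liftings $R'$ and $R(g,\eta)$ are isomorphic.
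\begin{proof}
By induction we may assume that the extension is small, with kernel $I$. Choose any lift $(g,\eta)$, so that $Q(g,\eta)\in I$. We first show that it is admissible.

Let $S$ be the polynomial ring on finitely many coefficients of a general datum, including all $\alpha_i$ and $\beta_i$ and all those occurring in $(g,\eta)$. Let $\mathfrak n$ be the ideal of the origin, and take $k$ large. The obstruction to lifting our family along the small extension
\[
S/(\mathfrak nQ+\mathfrak n^k)\to S/((Q)+\mathfrak n^k)
\]
has the form $o\otimes Q$ with $o\in T^2_X$. Specialize to the datum $(\varepsilon\alpha,\delta v\beta)$ over $\C[\varepsilon,\delta]/(\varepsilon^2,\delta^2)$, where $\langle\alpha,\beta\rangle\neq0$. Lemma \ref{cup} then shows that $o\neq0$. Specializing instead to $\Lambda$ gives the obstruction $o\otimes Q(g,\eta)$. It vanishes because $R'$ exists, so $Q(g,\eta)=0$.

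The liftings $R'$ and $R(g,\eta)$ now differ by a class $\theta\in T^1_X\otimes I$. Choose $v'$, and consider the two resulting deformations of $Y$ over $\Lambda[v]/(v-1)^\nu$. By versality, they are induced by maps to $D$ which agree modulo $I$ and are constant modulo the maximal ideal of $\Lambda$. Both maps factor through $E$ by lemma \ref{artintype}. Their difference is $\theta|_{v\neq0}$ modulo $(v-1)^\nu$. As $\nu$ is arbitrary, $\theta|_{v\neq0}$ has coefficients in $E$. So $\theta$ is the image under \eqref{ks} of a datum with coefficients in $I$. Adding this datum to $(g,\eta)$ does not change $Q$, and gives the required lift.
\end{proof}
\end{prop}

\begin{thm}\label{versal}
Every formal deformation of $X_n$ over a reduced complete local Noetherian $\C$-algebra is given by a compatible system of admissible data. For $n=3$ the base need not be reduced. Since \eqref{ks} is injective, the reduced miniversal base of $X_n$ is thus the product of an infinite-dimensional smooth factor with the quadric cone
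\[
\alpha_0\beta_0+\ldots+\alpha_{n-2}\beta_{n-2}=0 .
\]
\begin{proof}
Apply proposition \ref{lifting} to successive Artin quotients of the base $S$. Any lift of $v$ over such a quotient extends to the formal family, and then gives a formal deformation of $Y$ over $S[[v-1]]$. If $S$ is reduced or $n=3$, this deformation is of Artin type by theorem \ref{pinkham}.
\end{proof}
\end{thm}

\begin{ex}
Up to a smooth factor, the versal base of $X_3$ is the ordinary double point $\alpha_0\beta_0+\alpha_1\beta_1=0$. Its four coordinate axes are one-parameter deformations which are homogeneous for the torus. They lie on a single component, but they cannot be combined into a family over a smooth base. For a surface this never happens.
\end{ex}

\section{Maps to the Quadric Cone}\label{maps}
Let $P=\C[t]$ be a polynomial ring in finitely many variables $t_i$ of positive degrees, and let $\mm$ be the ideal they generate. Fix integers $e>d>0$ and homogeneous polynomials
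\[
\alpha_i\in P_e,\qquad\beta_i\in P_d,\qquad\textrm{with}\quad\langle\alpha,\beta\rangle=0,\quad\beta\neq0 .
\]
Then $(\alpha,v\beta)$ is an admissible datum over $P$. We set $A=R(\alpha,v\beta)$, and grade this algebra by giving $x,w,u,v,\tau_i$ the degrees $0,0,d,e-d,e$. The induced grading of $R$ is positive.

Let $\mathcal M(\Lambda)$ be the set of admissible data over $\Lambda[t]$ which reduce to $(\alpha,v\beta)$ over $P$. The grading gives an action of $\C^*$ on $\mathcal M$, and we write $\mathcal M^H$ for the subfunctor fixed by a closed subgroup $H$.

\begin{lemma}\label{free}
The algebra $A$ is free over $P$, and $A/\mm A=R$. In particular, $A$ is a normal Cohen--Macaulay domain. For $(g,\eta)\in\mathcal M(\Lambda)$, the algebra $R(g,\eta)$ is a deformation of $A$ over $\Lambda$, and its formation commutes with reduction modulo $\mm^\nu$.
\begin{proof}
The algebras $B_i$ are graded in nonnegative degrees. In degrees less than $\nu$, the algebra $A$ therefore agrees with the algebra of the reduced datum over $P/\mm^\nu$. The latter is free on the lifts of a monomial basis of $R$ given by lemma \ref{lift}. Hence these lifts form a basis of $A$ over $P$. They extend to $R(g,\eta)$, so lemma \ref{flat} applies. For the last claim, note that a morphism between deformations of $R$ over an Artin ring is an isomorphism.
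\end{proof}
\end{lemma}

\begin{prop}\label{smooth}
For every closed subgroup $H\subset\C^*$, the morphism $\mathcal M^H\to\Def^H_A$ is smooth.
\begin{proof}
Let $\Lambda\to\bar\Lambda$ be a small extension with kernel $I$. Let $(\bar g,\bar\eta)\in\mathcal M(\bar\Lambda)$, and let $A'$ be a flat lifting of $R(\bar g,\bar\eta)$. Lifting the $t_i$ makes $A'$ into a flat $\Lambda[t]$-algebra. We claim that proposition \ref{lifting} applies to $A'/\mm^\nu A'$ and the surjection $\Lambda[t]/\mm^\nu\to\bar\Lambda[t]/\mm^\nu$, for every $\nu$.

Each lift of $v$ to be considered comes from a lift $v'\in A'$ of $v\in R(\bar g,\bar\eta)$. This gives a formal deformation of $Y$ over $\Lambda[[t,v-1]]$. It is induced by a homomorphism $\psi:\OO_D\to\Lambda[[t,v-1]]$, whose reduction to $\C[[t,v-1]]$ we may take to be the map $v\beta(t)$ into $E$. Since $\beta\neq0$, some element of the maximal ideal of $\OO_D$ has nonzero image under this reduction. Its image under $\psi$ is then not a zero divisor. By theorem \ref{pinkham}, $\psi$ annihilates the nilradical. This proves the claim.

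Next we show that $(\bar g,\bar\eta)$ lifts to $\mathcal M(\Lambda)$. Choose any lift $(g,\eta)$. Then $Q(g,\eta)\in I\otimes P$, and changing the lift changes this element by an arbitrary member of $I\otimes J$, where $J=(\alpha_0,\ldots,\alpha_r,\beta_0,\ldots,\beta_r)$. By the claim there is an admissible lift modulo $\mm^\nu$, so $Q(g,\eta)\in I\otimes(J+\mm^\nu)$ for all $\nu$. As $J$ is homogeneous, $Q(g,\eta)\in I\otimes J$, and an admissible lift exists. If $(\bar g,\bar\eta)$ is $H$-invariant, then both the lift and its correction can be chosen invariant.

It remains to prove surjectivity on tangent spaces. Since the $t_i$ can always be lifted, it suffices to treat a class $\theta\in T^1(A/P;A)$ which is homogeneous, say of degree $j$. By the claim, its image in $T^1(A/P;A/\mm^\nu A)$ comes from an admissible first order variation of the datum modulo $\mm^\nu$. We may take this variation to be homogeneous of degree $j$, and lift it to a homogeneous variation over $P$. The linearized equation $Q=0$ has degree $d+e+j$, so it holds exactly when $\nu$ is large. We obtain a tangent vector of $\mathcal M$ whose image differs from $\theta$ by a class coming from $T^1(A/P;\mm^\nu A)_j$. This space is zero for large $\nu$, because the equations of $A$ over $P$ have bounded degree.
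\end{proof}
\end{prop}

Let $\mathcal N^H(\Lambda)$ be the set of lifts $\alpha_i',\beta_i'\in\Lambda[t]$ of $\alpha_i,\beta_i$ which satisfy $\langle\alpha',\beta'\rangle=0$ and are $H$-invariant. Invariance means that all terms of $\alpha'$ have degree $e$ and all terms of $\beta'$ have degree $d$, where degrees are read modulo $m$ if $H=\mu_m$. The other coefficients of a datum are not subject to any equation, so the forgetful morphism $\mathcal M^H\to\mathcal N^H$ is smooth.

\section{Syzygies and the Hilbert Scheme}\label{hilb}
Now let $n=5$, and let $P=\C[t_0,\ldots,t_5]$ with the standard grading. The equation $\langle\alpha,\beta\rangle=0$ says that $\alpha$ is a syzygy of four forms on $\PP^5$. If these forms vanish on a surface, then one general syzygy is enough to force the surface to deform with them.

\begin{prop}\label{syzygy}
Let $\Sigma\subset\PP^5$ be a smooth surface. For all $d\gg0$ and $e\gg d$ there are $\alpha$ and $\beta$ as in section \ref{maps} with the following property. If $H=\C^*$, or $H=\mu_m$ with $m\gg0$, then $\mathcal N^H$ has a smooth morphism to the functor of embedded deformations of $\Sigma\subset\PP^5$.
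\begin{proof}
Choose $d$ such that $\mathcal I_\Sigma(d)$ is globally generated and $H^1(\mathcal I_\Sigma(j))=0$ for $j\geq d$. Let $\beta$ consist of four general sections of $\mathcal I_\Sigma(d)$. Away from $\Sigma$, their zero scheme is a local complete intersection of codimension four. On $\Sigma$ they define a map $\OO_\Sigma^4\to N_\Sigma^\vee(d)$. By generality, it has rank three outside a finite set $\Delta$, and rank two on $\Delta$. Near a point of $\Sigma$ we may thus assume, after an invertible change of frame, that
\begin{equation}\label{normalform}
\beta=(y_1,\,y_2,\,py_3,\,qy_3),\qquad \mathcal I_\Sigma=(y_1,y_2,y_3).
\end{equation}
Outside $\Delta$ we can take $(p,q)=(1,0)$. At a point of $\Delta$, the sequence $y_1,y_2,y_3,p,q$ is regular.

Let $\mathcal K$ be the kernel of $\beta:\OO^4\to\OO(d)$. Choose $e>d$ such that $\mathcal K(e)$ is globally generated and $H^1(\mathcal K(j))=0$ for $j\geq e$. Let $\alpha$ be a general section of $\mathcal K(e)$. In the frame \eqref{normalform} outside $\Delta$, the vector $(0,0,0,1)$ is a local section of $\mathcal K$. So the last entry of $\alpha$ is generically nonzero on $\Sigma$. Finally, choose $m>e$ such that $H^1(N_\Sigma(j))=0$ for $j\geq m$.

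We treat both groups at once. If $H=\C^*$, let $\pi:\mathbb T\to\PP^5$ be the identity. If $H=\mu_m$, let it be the line bundle with $\pi_*\OO_{\mathbb T}=\bigoplus_{j\geq0}\OO(jm)$. An element of $\mathcal N^H(\Lambda)$ is then a solution of $\langle\alpha',\beta'\rangle=0$ in sections of $\pi^*\OO(e)$ and $\pi^*\OO(d)$ on $\mathbb T\times\spec\Lambda$. Put $\widetilde\Sigma=\pi^{-1}\Sigma$ and $\widetilde\Delta=\pi^{-1}\Delta$.

We first attach to such a solution an embedded deformation of $\widetilde\Sigma\subset\mathbb T$. Near a point of $\widetilde\Sigma\setminus\widetilde\Delta$, write $\beta'=(y_1',y_2',y_3',b)$ in the above frame. The ring $\OO/(y_1',y_2',y_3')$ is flat over $\Lambda$, and the last entry of $\alpha'$ is not a zero divisor in it. The syzygy therefore forces $b\in(y_1',y_2',y_3')$. So $\beta'$ cuts out a deformation of $\widetilde\Sigma\setminus\widetilde\Delta$. This extends uniquely to a deformation $\Sigma'$ of $\widetilde\Sigma$. Indeed, at each small extension, local liftings exist and form a torsor under the normal bundle, and $\widetilde\Delta$ has codimension two in the smooth variety $\widetilde\Sigma$. The sections $\beta'$ vanish on all of $\Sigma'$, since they do so on a dense open subset.

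Next we show that $(\alpha',\beta')\mapsto\Sigma'$ is smooth. Let $\Sigma''$ lift $\Sigma'$ along a small extension. By the choice of $d$, the sections $\beta'$ lift to sections $\beta''$ vanishing on $\Sigma''$. Their zero scheme is flat. This is clear away from $\widetilde\Sigma$. Along $\widetilde\Sigma$ they can again be put in the form \eqref{normalform}, and flatness follows from the exact sequence
\[
0\to\OO/(y_1'',y_2'',p'',q'')\xrightarrow{\ y_3''\ }\OO/(\beta'')\to\OO/(y_1'',y_2'',y_3'')\to0 .
\]
Thus the kernel of $\beta''$ is a flat lifting of the kernel of $\beta'$. By the choice of $e$, the syzygy $\alpha'$ lifts.

This completes the proof for $H=\C^*$. For $H=\mu_m$, we also restrict embedded deformations of $\widetilde\Sigma$ to the zero section of $\mathbb T$. On tangent and obstruction spaces, restriction is the projection
\[
\bigoplus_{j\geq0}H^i(N_\Sigma(jm))\to H^i(N_\Sigma),\qquad i=0,1.
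\]
It is surjective for $i=0$, and bijective for $i=1$ by the choice of $m$. So restriction is smooth as well.
\end{proof}
\end{prop}

\section{Murphy's Law}\label{murphy}
We say that a variety $V$ \emph{degenerates} to $V_0$ if there is a flat family over $\mathbb A^1$ whose fiber over $0$ is $V_0$ and whose other fibers are all isomorphic to $V$.

\begin{thm}\label{main}
Let $(Z,0)$ be any germ defined by polynomials over $\mathbb{Q}$. There are positive integers $d<e$ and $m$ for which the following hold.
\begin{enumerate}
\item There is a normal affine variety $W$, degenerating to the nine-dimensional cyclic quotient singularity
\[
\tfrac{1}{40m}(8e,\,3e+5d,\,5e-5d,\,40^6),
\]
such that $\Def_W$ has the singularity type of $Z$.
\item There is a normal projective variety $V$, degenerating in a projective family to the eight-dimensional weighted projective space
\[
\PP(8e,\,3e+5d,\,5e-5d,\,40^6),
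\]
such that $\Def_V$ has the singularity type of $Z$.
\end{enumerate}
The second statement also holds for a suitable weighted projective space of each dimension greater than eight.
\begin{proof}
Take $\Sigma$ from theorem \ref{vakil}, and $d,e,m,\alpha,\beta$ from proposition \ref{syzygy}. We may assume that $e$ is prime to $5$ and that $e-d$ is odd. Let $A=R(\alpha,v\beta)$, and set
\[
W=\spec A^{\mu_m},\qquad V=\proj A .
\]
These varieties are normal and Cohen--Macaulay because $A$ is. By propositions \ref{smooth} and \ref{syzygy}, the functor $\Def^H_A$ has the singularity type of $Z$ for both $H=\mu_m$ and $H=\C^*$.

We identify these functors with $\Def_W$ and $\Def_V$. Let $U\subset\spec A$ be the complement of $\{t_0=\ldots=t_5=0\}$. The group $\C^*$ acts freely on $U$. The open sets
\[
U\subset\spec A,\qquad U/\mu_m\subset W,\qquad U/\C^*\subset V
\]
have complements of codimension six, so theorem \ref{depth} applies to each of them. Since $U\to U/\mu_m$ is \'etale, we obtain $\Def^{\mu_m}_A=\Def_W$. A $\C^*$-equivariant deformation of $U$ is a deformation of $U/\C^*$ together with a lifting of the line bundle $\OO(1)$. As $t_0,\ldots,t_5$ is a regular sequence in $A$, we have $H^1(U,\OO)=H^2(U,\OO)=0$. The same then holds on $U/\C^*$, so the line bundle lifts uniquely. Hence $\Def^{\C^*}_A=\Def_V$.

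For the degenerations, make the base change $P\to P[s]$ given by $t_i\mapsto st_i$, where $s$ has degree zero. By lemma \ref{free}, it turns $A$ into a flat family of graded algebras over $\C[s]$. The fiber is $A$ for $s\neq0$, and $R\otimes P$ for $s=0$. Our grading of $R$ is induced by giving $x,y,z$ the degrees $8e/40$, $(3e+5d)/40$ and $(5e-5d)/40$. The monomial $x^iy^jz^k$ thus has degree
\[
\frac{e(i+j)}{5}+\frac{(e-d)(k-j)}{8}.
\]
By the choice of $d$ and $e$, this is an integer exactly when $5$ divides $i+j$ and $8$ divides $k-j$, that is, when the monomial lies in $R$. So $R\otimes P$ is the $40$th Veronese subring of the polynomial ring with the stated weights. Taking $\mu_m$-invariants gives the first degeneration, and taking $\proj$ gives the second.

For the last statement, adjoin to $P$ further variables of degree greater than $e$. This does not change $\mathcal N^{\C^*}$, and the argument for $V$ applies as before.
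\end{proof}
\end{thm}

\begin{cor}
Let $(Z,0)$ be as above, and let $k\geq8$. There is a weighted projective space of dimension $k$ such that every neighborhood of the origin in its Kuranishi space contains a point with the singularity type of $Z$. In particular, such Kuranishi spaces can have generically non-reduced components, and components whose normalizations are not Cohen--Macaulay.
\begin{proof}
By theorem \ref{main}, the variety $V$ occurs in the Kuranishi family over points arbitrarily close to the origin. The family is versal at these points by openness of versality \cite{Bin}.
\end{proof}
\end{cor}

\begin{remark}
Theorem \ref{main} concerns fibers near the toric one. We do not claim that the germ at the toric point itself, which carries a torus action, can be arbitrary. Our deformations are also not $\mathbb{Q}$-Gorenstein, since they follow the Artin family of $Y$, so the theorem makes no statement about $\mathbb{Q}$-Gorenstein deformation spaces. Finally, theorem \ref{versal} shows that three is the least dimension in which a cyclic quotient has a singular reduced component, but we do not know the least dimension in which Murphy's law holds.
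\end{remark}

\end{document}
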